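\documentclass{PoS}

\newcommand{\kpn}{K^+\to\pi^+\nu\bar\nu}
\newcommand{\klpn}{K_L\to\pi^0\nu\bar\nu}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Patterns of Flavour Violation in the LHT Model without Scans: a Sum Rule for $K\to\pi\nu\bar\nu$ and the Width of the Two Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{The Width of the Two Branches}

\abstract{
In scans of the Littlest Higgs model with T-parity (LHT), the branching ratios for $\kpn$ and $\klpn$ fall on two branches. This pattern separates the model from the custodial Randall-Sundrum model. We turn it into an inequality that holds for every mirror mixing matrix. An exact one-loop sum rule relates the $K\to\pi\nu\bar\nu$ amplitude to the mirror contributions $S_K$, $S_d$, $S_s$ to $K$, $B_d$ and $B_s$ mixing. It confines the amplitude to an ellipse aligned with $\sqrt{S_K}$, whose half-width is $W\sqrt{|S_dS_s|}$ up to explicit corrections, and this bound is attained. The coefficient $W$ is obtained in closed form and depends only on mass ratios. It is at most $1/2$ in the limit of heavy mirror quarks and below $1$ in a wide range of finite masses. A signal between the branches therefore sets a lower bound on new physics in $B$ mixing.
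}

\begin{document}

\section{Introduction}
Models with many flavour parameters are best told apart through correlations between observables. The comparison made by Buras \cite{Buras} of the Randall-Sundrum model with custodial protection (RSc), the Littlest Higgs model with T-parity (LHT) and supersymmetric flavour (SF) models assigns an important role to the plane spanned by $Br(\kpn)$ and $Br(\klpn)$. The SF models stay close to the Standard Model (SM) point \cite{SF}, the RSc model shows no correlation \cite{RSc}, and the LHT model populates two branches.

The evidence for these branches comes from numerical scans \cite{LHT06,LHT09,LHT15}. Blanke \cite{Blanke} showed that they follow from $\varepsilon_K$ if a single weak phase governs both $\Delta S=1$ and $\Delta S=2$ transitions. The same picture underlies the simplified models of \cite{BBK} and the recent discussion \cite{BBLS} of the NA62 measurement \cite{NA62}. Three mirror generations, however, supply two independent phases. In \cite{Blanke} the second one is modelled by a free parameter, and a phase mismatch of about $20^\circ$ is found to erase the correlation. To our knowledge no bound on this mismatch has been derived. It has thus remained open whether a point between the branches is forbidden in the LHT model or merely rare in scans.

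Our aim is to answer this question. We show that the distance from the branches is controlled by $B_d$ and $B_s$ mixing, and we determine the optimal coefficient. No expansion in mixing angles or mass splittings is made.

Two ingredients have precedents. That an $s\to d$ transition can arise as a product of $b\to d$ and $b\to s$ transitions is familiar, at small mixing, from hierarchical squarks \cite{GNR} and $U(2)$ models \cite{U2}. Positivity of box amplitudes was used for minimal flavour violation in \cite{BB}.

In Section 2 we recall the LHT amplitudes and associate a triangle with the mirror masses. Section 3 states and derives the main results. Section 4 bounds the coefficients that appear in them, and Section 5 gives a summary and two experimental scenarios.

\section{FCNC Processes in the LHT Model}
\subsection{Express Review of the Mirror Sector}
Our setting is that of \cite{LHT09,LHT15}.

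{\bf 1.} The mirror quarks have masses $m_i$ and an arbitrary unitary mixing matrix $V=V_{Hd}$. With $m_\ell$ a mirror lepton mass, we define
\be
z_i=\frac{m_i^2}{M_{W_H}^2},\quad y=\frac{m_\ell^2}{M_{W_H}^2},\quad
r=\frac{\tan^2\theta_W}{5}\le0.0606,\quad \zeta=\frac{v^2}{4f^2}.
\ee
We label the quarks so that $z_1<z_2<z_3$. Equal masses are covered by continuity. Throughout we assume $z_1>0.16$, that is $m_1>0.4\,M_{W_H}$.

{\bf 2.} Let $\xi_i^K=V_{is}^*V_{id}$, $\xi_i^d=V_{ib}^*V_{id}$ and $\xi_i^s=V_{ib}^*V_{is}$. Each set sums to zero. The T-odd contributions to mixing \cite{HLP,LHTmix} and to $s\to d\nu\bar\nu$ \cite{GOY} are
\be\label{amps}
S_P=\zeta\sum_{i,j}\xi_i^P\xi_j^PF_H(z_i,z_j)\quad(P=K,d,s),\qquad
X=\sum_i\xi_i^KJ(z_i).
\ee
They add to $(\lambda_t^P)^2S_0(x_t)$ and $\lambda_t^KX(x_t)$, respectively. In the standard CKM convention $\im S_K$ enters $\varepsilon_K$ and $\re S_K$ enters $\Delta M_K$. The T-even sector only shifts the two SM loop functions by real amounts.

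{\bf 3.} As in these references, the amplitudes are taken at one loop and at order $v^2/f^2$. The additional partner fermions are decoupled, and QCD factors are common to the three generations. ``Exact'' will always refer to (\ref{amps}).

\subsection{The Loop Functions}
The box function $F_H=F+G+A_1+A_2$ of \cite{HLP,LHTmix} equals
\be
F_H(z,z')=\int_0^\infty\!\frac{dt}{(t+z)(t+z')}\left[\frac{t^2(1+zz'/4)+2tzz'}{(1+t)^2}-\frac{3t^2}{4}b_+(t)^2\right],
\ee
where $b_\pm=1/(1+t)\pm r/(5(t+r))$, as one checks by partial fractions.

Write $J=\zeta\phi/16$, so that $\phi$ is the square bracket in Eq.~(20) of \cite{GOY}. This function is analytic off the negative axis, and $\phi-2z$ grows at most logarithmically. It is therefore fixed up to a constant by $j(t)$, the coefficient of $\ln z$ evaluated at $z=-t$:
\be
\phi(z)=2z+{\rm const}+\int_0^\infty\! dt\,j(t)\left[\frac1{t+1}-\frac1{t+z}\right],
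\ee
\be\label{jdef}
j(t)=-t-\frac{3t}{(1+t)^2}+\frac{t^2}{t+y}\left[\frac{(t+4)^2}{(1+t)^2}+3b_-(t)^2\right].
\ee

For real $\xi_i$ with zero sum, put $u(t)=\sum_i\xi_i/(t+z_i)$. These functions form the two-dimensional space
\be
{\cal V}=\{p/Q:\ \deg p\le1\},\qquad Q(t)=\prod_i(t+z_i),
\ee
which contains $e_{ij}=1/((t+z_i)(t+z_j))$ for $i\ne j$. Since $\sum_i\xi_iz_i/(t+z_i)=-tu$, we obtain
\be\label{norm}
4\sum_{i,j}\xi_i\xi_jF_H=\|u\|^2\equiv\int_0^\infty\! t^2\omega\,u^2dt,\qquad
\omega=\frac{t^2+8t+4}{(1+t)^2}-3b_+^2,
\ee
\be\label{Ldef}
\sum_i\xi_i\phi(z_i)=L(u)\equiv-2\lim_{t\to\infty}t^2u-\int_0^\infty\! j\,u\,dt .
\ee
Using $r/(t+r)\le1/(1+t)$ and $1.32\,r\le0.08$, one finds
\be\label{omega}
1+\frac{6t}{(1+t)^2}-\frac{0.08}{t(1+t)}\ \le\ \omega(t)\ \le\ 1+\frac{6t}{(1+t)^2}.
\ee

The neutral boxes make $\omega$ negative at very small $t$, so positivity has to be proved. We use the following {\it sign rule}. If $g$ changes sign once, from negative to positive at $t_0$, and $h>0$ is non-decreasing, then $\int gh\ge h(t_0)\int g$.

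{\bf A.} {\it With $\|u\|_0^2=\int_0^\infty t^2u^2dt$, every $u\in{\cal V}$ satisfies}
\be\label{pos}
\|u\|^2\ge(1-0.16/z_1)\,\|u\|_0^2 .
\ee
As $\omega\ge1-0.08/t$, it suffices to show that
\be\label{aux}
\int_0^\infty t\,(t-z_1/2)\,\frac{p^2}{Q^2}\,dt\ge0 .
\ee
The sign rule with $h=(t+z_1)^6/Q^2$ reduces this to the case $Q=(t+z_1)^3$. The substitution $\tau=t/(t+z_1)$ then gives a positive multiple of $\int_0^1\tau(3\tau-1)\tilde p(\tau)^2d\tau$, with $\tilde p$ linear. The first three moments of $\tau(3\tau-1)$ are $1/2$, $5/12$ and $7/20$. Their determinant is $1/720>0$, which proves (\ref{aux}).

{\bf B.} {\it The angle $\vartheta$ between $e_{12}$ and $e_{23}$ in the scalar product (\ref{norm}) satisfies}
\be\label{c0}
\cos\vartheta\ge c_0\equiv\frac{2m_1m_3}{m_1^2+m_3^2}.
\ee
First, $\langle t/Q,1/Q\rangle\ge\int t^2(t-z_1/2)Q^{-2}dt\ge0$. The last step follows from (\ref{aux}) with $p=1$, because $t^2(t-z_1/2)\ge(z_1/2)\,t(t-z_1/2)$. Next let $\mu=z_1/z_3$. The functions $e_{23}-\mu e_{12}$ and $e_{12}-e_{23}$ are positive multiples of $t/Q$ and $1/Q$, so their scalar product is non-negative. This gives, as in Cassels' inequality,
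\be
(1+\mu)\langle e_{12},e_{23}\rangle\ge\|e_{23}\|^2+\mu\|e_{12}\|^2\ge2\sqrt\mu\,\|e_{12}\|\,\|e_{23}\|,
\ee
which is (\ref{c0}).

\subsection{The Mirror Triangle}
By {\bf A}, the numbers
\be
d_{ij}^2=\zeta\left[F_H(z_i,z_i)+F_H(z_j,z_j)-2F_H(z_i,z_j)\right]=\frac\zeta4(z_i-z_j)^2\|e_{ij}\|^2
\ee
are the squared sides of a non-degenerate Euclidean triangle. By {\bf B}, its angle $\pi-\vartheta$ at the second vertex is obtuse.

We place the triangle in the complex plane with its circumcentre at the origin and vertices $n_i=Re^{i\theta_i}$. The three values $J(z_i)$ define a real affine function on this plane. After a rotation,
\be\label{affine}
J(z_i)=J_0+\rho\,\re n_i,\qquad\rho\ge0,\qquad W\equiv\frac{\rho}{2R}.
\ee
The quantities $R$, $\rho$ and $W$ depend on $f$ and the masses, but not on $V$.

The law of sines gives $2R=d_{13}/\sin\vartheta$. Moreover $\rho=\sqrt\zeta\,|L|/8$, where $|L|=\sup_{\cal V}|L(u)|/\|u\|$. Evaluating $|L|$ in the basis $e_{12},e_{23}$ yields
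\be\label{Wnorm}
W=\frac{\|L(e_{12})\,e_{23}-L(e_{23})\,e_{12}\|}{4(z_3-z_1)\,\|e_{12}\|\,\|e_{13}\|\,\|e_{23}\|}.
\ee
Expanding the numerator with the law of cosines gives a closed form in terms of the published loop functions:
\be\label{Wclosed}
W^2=w_{13}(w_{12}+w_{23})-w_{12}w_{23},\qquad w_{ij}=\frac{J(z_j)-J(z_i)}{d_{ij}^2}.
\ee
The factor $\zeta$ cancels, so $W$ depends only on $z_i$ and $y$.

\section{Patterns of Flavour Violation}
\subsection{Main Results}
Put $B_+=Br(\kpn)/\kappa_+$ and $B_L=Br(\klpn)/\kappa_L$, with the usual normalisation factors \cite{BBLS}. A superscript $0$ denotes the values without the T-odd sector. The two branches are the lines $B_L=B_L^0$ and $B_+-B_L=B_+^0-B_L^0$ \cite{Blanke}. We measure the distance from them by
\be
{\cal D}=\min\left\{\Big|\sqrt{B_L}-\sqrt{B_L^0}\Big|,\ \Big|\sqrt{B_+-B_L}-\sqrt{B_+^0-B_L^0}\Big|\right\}.
\ee
The following statements hold for every unitary $V$.

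{\bf 1. Sum rule.} There are a real angle $\psi$, a number $c\in[c_0,1]$ and a choice of square roots such that
\be\label{sumrule}
X=\frac{W}{\sqrt c}\left[\cos\psi\,\sqrt{S_dS_s^*-(1-c)^2R^2S_K}+\sin\psi\,\sqrt{(1+c)^2R^2S_K-S_dS_s^*}\right].
\ee

{\bf 2. Ellipse.} The amplitude $X$ lies in the closed ellipse with foci $\pm\rho\sqrt{S_K}$ and minor semi-axis $\Delta$, where
\be\label{Delta}
\Delta^2=\frac{W^2}{c}\left[\,|S_dS_s|+(1-c)^2R^2|S_K|\,\right].
\ee
The parameter $c$ can be eliminated in favour of masses and mixing amplitudes:
\be\label{Delta2}
\Delta^2\le\frac{W^2}{c_*}\left[\,|S_dS_s|+\frac{1-c_*}{1+c_*}\,\sigma|S_K|\,\right],
\ee
\be
\sigma=|S_s|+\Big(1+\frac1{c_0}\Big)\big(|S_d|+|S_K|\big),\qquad c_*^2=\max\Big\{c_0^2,\ 1-\frac{\sigma}{R^2}\Big\}.
\ee
For $\sigma\ll R^2$ one has $c_*\to1$, and the leading term is $W\sqrt{|S_dS_s|}$.

{\bf 3. Two branches.} With $\lambda=|V_{us}|$,
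\be\label{branches}
\lambda^{10}\,{\cal D}^2\le\Delta^2+\frac12\rho^2\,|\im S_K| .
\ee
The mirror leptons may have arbitrary masses and mixing, provided $W$ and $\rho$ are taken as their maxima over the three values of $y$.

{\bf 4. Optimality.} For every spectrum there are matrices $V$ with $S_K=0$ and $S_dS_s\ne0$. For them $|X|=\Delta$, and every phase of $X$ occurs. They exist with $|S_d|$ and $|S_s|$ arbitrarily small, so the coefficient $W$ in (\ref{Delta}) and (\ref{Delta2}) cannot be lowered.

\subsection{Derivation of the Sum Rule}
The key step is to encode all four amplitudes in one {\it unitary} matrix,
\be
U=V^\dagger\,{\rm diag}(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})\,V .
\ee
As the $\xi_i^P$ sum to zero,
\be
S_P=-\frac12\sum_{i,j}\xi_i^P\xi_j^P|n_i-n_j|^2=\Big(\sum_i\xi_i^Pn_i\Big)\Big(\sum_j\xi_j^Pn_j^*\Big).
\ee
With $\alpha=RU_{sd}$ and $\beta=RU_{ds}^*$, this relation and (\ref{affine}) give
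\be\label{Uamps}
S_K=\alpha\beta,\quad S_d=R^2U_{bd}U_{db}^*,\quad S_s=R^2U_{bs}U_{sb}^*,\quad X=\frac\rho2(\alpha+\beta).
\ee

Define $c$ and $\psi$ by $U_{bb}\det U^*=c\,e^{2i\psi}$, so that $c=|U_{bb}|\le1$. The point $RU_{bb}=\sum_i|V_{ib}|^2n_i$ lies in the triangle. Because the triangle is obtuse, its longest side separates it from the circumcentre, at distance $R\cos\vartheta$. Hence $c\ge\cos\vartheta\ge c_0$.

Cramer's rule for the $sd$ and $ds$ entries of $U^{-1}=U^\dagger$ gives
\be
U_{bb}\,\alpha+\det U\,\beta=R\,U_{sb}U_{bd},\qquad
\det U^*\,\alpha+U_{bb}^*\,\beta=R\,U_{db}^*U_{bs}^* .
\ee
The product of these two equations is
\be\label{key}
c\left(\alpha^2e^{2i\psi}+\beta^2e^{-2i\psi}\right)+(1+c^2)S_K=\frac{S_dS_s^*}{R^2}.
\ee
Set $x_+=(\alpha e^{i\psi}+\beta e^{-i\psi})/2$ and $x_-=(\alpha e^{i\psi}-\beta e^{-i\psi})/2i$. Then (\ref{key}) reads
\be\label{xpm}
4c\,x_+^2=\frac{S_dS_s^*}{R^2}-(1-c)^2S_K,\qquad
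4c\,x_-^2=(1+c)^2S_K-\frac{S_dS_s^*}{R^2}.
\ee
Since $X=\rho\,(x_+\cos\psi+x_-\sin\psi)$ and $\rho=2RW$, this proves (\ref{sumrule}).

For $V$ near the unit matrix, $c\to1$ and $\psi\to-(\theta_1+\theta_2)/2$ modulo $\pi$. The masses and the three mixing amplitudes then predict $X$ up to the signs of the roots. If only $d$ and $s$ mix, (\ref{sumrule}) reduces to $X=\pm\rho\sin\psi\sqrt{S_K}$, which is the universal phase of \cite{Blanke}.

\subsection{Derivation of the Ellipse}
From (\ref{Uamps}) we have $X\pm\rho\sqrt{S_K}=\rho\,(\sqrt\alpha\pm\sqrt\beta)^2/2$. The distances of $X$ from the two foci therefore add up to $\rho(|\alpha|+|\beta|)$, as in the elliptical range theorem for $2\times2$ matrices. By (\ref{xpm}),
\be\label{ab}
|\alpha|^2+|\beta|^2=2\left(|x_+|^2+|x_-|^2\right)\le\frac1c\left[(1+c^2)|S_K|+\frac{|S_dS_s|}{R^2}\right].
\ee
Adding $2|\alpha\beta|=2|S_K|$ and multiplying by $\rho^2/4$, we obtain
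\be
\frac{\rho^2}{4}\big(|\alpha|+|\beta|\big)^2\le\rho^2|S_K|+\Delta^2 .
\ee
The right-hand side is the squared major semi-axis of the stated ellipse, so $X$ lies in it.

To eliminate $c$, note that the normalisation of the rows and columns of $U$ implies
\be
|U_{ds}|^2-|U_{sd}|^2=|U_{sb}|^2-|U_{bs}|^2=|U_{bd}|^2-|U_{db}|^2\equiv\delta,
\ee
\be
2(1-c^2)=|U_{bd}|^2+|U_{db}|^2+|U_{bs}|^2+|U_{sb}|^2 .
\ee
For $A,B\ge0$ one has $A^2+B^2\le2AB+|A^2-B^2|$. Therefore
\be
R^2(1-c^2)\le|S_d|+|S_s|+R^2|\delta| .
\ee
Now $R^2|\delta|\le|\alpha|^2+|\beta|^2$, and $|S_s|\le R^2$ by (\ref{Uamps}). Inserting (\ref{ab}) and $c_0\le c\le1$ gives $R^2(1-c^2)\le\sigma$. It follows that
\be
c\ge c_*,\qquad (1-c)^2R^2\le\sigma\,\frac{1-c}{1+c},
\ee
and these two inequalities give (\ref{Delta2}).

\subsection{Derivation of the Two Branches}
Projecting the ellipse on the two axes gives
\be
(\im X)^2\le\Delta^2+\frac{\rho^2}2\big(|S_K|-\re S_K\big),\qquad
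(\re X)^2\le\Delta^2+\frac{\rho^2}2\big(|S_K|+\re S_K\big).
\ee
Since $|S_K|-|\re S_K|\le|\im S_K|$, the right-hand side of (\ref{branches}) bounds $(\im X)^2$ if $\re S_K\ge0$, and it bounds $(\re X)^2$ otherwise. This choice of axis does not depend on $y$.

The $s\to d\nu\bar\nu$ amplitude is a $3\times3$ matrix in neutrino flavour. Summing the rates over flavours, $\lambda^5\sqrt{B_L}$ and $\lambda^5\sqrt{B_+-B_L}$ are the Frobenius norms, divided by $\sqrt3$, of its anti-Hermitian and Hermitian parts. The T-odd contribution is diagonalised by the unitary mirror lepton mixing matrix and has eigenvalues $X(y_n)$, $n=1,2,3$ \cite{GOY}. By the triangle inequality, the two norms thus change by at most $\max_n|\im X(y_n)|$ and $\max_n|\re X(y_n)|$, respectively. This proves (\ref{branches}).

\subsection{Optimality}
Choose the $d$ column of $V$ proportional to $a=(1,\epsilon\epsilon',\epsilon)^T$. Choose the $s$ column orthogonal to both $a$ and ${\rm diag}(n_i)\,a$. Then $\alpha=0$, so $S_K=0$ exactly, and (\ref{key}) gives
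\be
|X|=W\sqrt{|S_dS_s|/c}=\Delta .
\ee

For small $\epsilon$ and $\epsilon'$, the $b$ column is $(0,\nu,1)^T$ up to a phase and higher-order terms, with $\nu=\epsilon'(n_2-n_1)/(n_3-n_1)$. Hence
\be
|S_d|\simeq\epsilon^2d_{13}^2,\qquad|S_s|\simeq\epsilon'^2\,\frac{d_{12}^2d_{23}^2}{d_{13}^2},\qquad c_*\to1 .
\ee
Multiplying the $s$ column by a phase rotates $X$ and preserves $S_K=0$. This proves statement {\bf 4}. Optimality refers here to the information contained in $K$, $B_d$ and $B_s$ mixing. Other data can restrict these points further.

\section{The Size of the Coefficients}
\subsection{Preliminaries}
Eq.~(\ref{Wclosed}) gives $W$ for any spectrum. As long as the masses are unknown, uniform bounds are useful as well. We will prove two statements.

{\bf C.} {\it If all $z_i\to\infty$ at fixed ratios and fixed $y$, the limit of $W$ is at most $1/2$. This value is approached for $z_3\gg z_2$.}

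{\bf D.} {\it For $z_1\ge4$ and any $y\ge0$,}
\be\label{Wbound}
W\le0.566\left[1+\sqrt{\frac{24+y}{32(z_1-1)}}\,\right],
\ee
\be\label{rhobound}
\rho\le0.128\sqrt\zeta\left[\sqrt{32z_3}+\sqrt{126+y}\right],\qquad R^2\ge0.3\,\zeta\,(z_1-1).
\ee
In particular, $W<1$ for all $f$ whenever $m_1\ge2M_{W_H}$ and $m_\ell^2\le8m_1^2$.

For orientation, take equal quark masses. Then (\ref{Wnorm}) becomes
\be
W=\frac{\|\phi'(z)\,e_3+\frac12\phi''(z)\,e_2\|}{4\|e_2\|^3},\qquad e_n=(t+z)^{-n}.
\ee
For $y=0$ and $r\to0$ the integrals are elementary. They give $W=0.49$, $0.42$ and $0.47$ at $z=1$, $4$ and $\infty$.

\subsection{Heavy Mirror Quarks}
Split (\ref{Ldef}) as $L=L_0+L_j$, where $L_0(u)=-2\lim t^2u$. Rescaling $t$ shows that in the heavy limit $\|\cdot\|$ is replaced by $\|\cdot\|_0$ and $L$ by $L_0$, that is $\phi=2z$. The relevant integral is
\be
\|e_{ij}\|_0^2=\frac{z_j^2-z_i^2-2z_iz_j\ln(z_j/z_i)}{(z_j-z_i)^3}.
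\ee
It gives $1/w_{ij}=2T_{ij}$ for $i<j$, where
\be
T_{ij}=\tanh\eta\Big(\ln\frac{z_j}{z_i}\Big),\qquad\tanh\eta(x)=\frac{\sinh x-x}{\cosh x-1}.
\ee
Eq.~(\ref{Wclosed}) now reads
\be\label{WT}
4W^2=\frac{T_{12}+T_{23}-T_{13}}{T_{12}T_{23}T_{13}}.
\ee
By the addition formula for $\tanh$, the bound $W\le1/2$ is equivalent to $\eta(x+x')\ge\eta(x)+\eta(x')$ for $x,x'>0$. Differentiation gives
\be
\eta'(x)=\frac{x\sinh x-2\cosh x+2}{2x\sinh x-2\cosh x+2-x^2}
=\frac{\sum_{n\ge2}(2n-2)\,x^{2n}/(2n)!}{\sum_{n\ge2}(4n-2)\,x^{2n}/(2n)!}.
\ee
The ratio of the positive coefficients, $(n-1)/(2n-1)$, increases with $n$. The ratio of the series therefore increases with $x$ \cite{BK}. Thus $\eta$ is convex with $\eta(0)=0$, and hence superadditive. For $z_3\gg z_2$ we have $T_{13},T_{23}\to1$, and (\ref{WT}) tends to $1$. This proves {\bf C}.

\subsection{Finite Masses}
We compare the true norm with
\be
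\|u\|_1^2=\int_{-1}^\infty(1+t)^2u^2dt,
\ee
which is the norm $\|\cdot\|_0$ for the shifted masses $z_i-1$. We write $|\cdot|_0$ and $|\cdot|_1$ for the corresponding norms of functionals, and $\tau=t/(1+t)$.

{\bf 1.} By (\ref{omega}), $t^2\omega/(1+t)^2\le\tau^2[1+6\tau(1-\tau)]<1.28$. Hence $\|u\|^2\le1.28\,\|u\|_1^2$.

{\bf 2.} We claim that $\|e_{ij}\|\ge\|e_{ij}\|_1$. By (\ref{omega}), the difference of the squares is at least $\int_{-1}^\infty g\,e_{ij}^2dt$. Here $g=-(1+t)^2$ for $t<0$, while for $t>0$
\be
\frac gt=6\tau^2-2-\frac1t-\frac{0.08}{1+t}.
\ee
This expression increases with $t$, so $g$ changes sign once. The factor $(t+4)^4e_{ij}^2$ is non-decreasing. By the sign rule it suffices to check that
\be
\int_{-1}^\infty\frac{g\,dt}{(t+4)^4}\ge\frac1{12}+\Big(\frac{26\ln4}{81}-\frac{11}{27}\Big)-\frac19-\frac{0.08}{192}>0.009 .
\ee
The bracket is the value of $\int_0^\infty6t^3(1+t)^{-2}(t+4)^{-4}dt$.

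{\bf 3.} For equal masses, $\min_b\int_0^\infty t^2(t+b)^2(t+z)^{-6}dt=1/(8z)$. As $Q$ increases with each mass,
\be\label{L0}
|L_0|_0^2\le32z_3,\qquad|L_0|_1^2\ge32(z_1-1).
\ee

{\bf 4.} With $\chi=y/(t+y)$, Eq.~(\ref{jdef}) can be written as $j=(1-\chi)j_0-\chi k$. Here $j_0$ is $j$ at $y=0$, and
\be
0\le j_0\le\frac{t(6t+15)}{(1+t)^2}=15\tau-9\tau^2,\qquad k=t+\frac{3t}{(1+t)^2}<1+t .
\ee
Consequently $j^2\le j_0^2+\chi^2k^2$. The Cauchy-Schwarz inequality and $\int_0^\infty\chi^2dt=y$ give
\be\label{Lj}
|L_j|_1^2\le\int_0^\infty\!\frac{j^2dt}{(1+t)^2}\le23.7+y,\qquad
|L_j|_0^2\le\int_0^\infty\!\frac{j^2dt}{t^2}\le117+9+y .
\ee

Let $W_1(L)$ denote (\ref{Wnorm}) evaluated with $\|\cdot\|_1$. Steps {\bf 1} and {\bf 2} give $W\le\sqrt{1.28}\,W_1(L)$. At fixed quark masses $W_1(L)$ is proportional to $|L|_1$. Section 4.2, applied to the masses $z_i-1$, gives $W_1(L_0)\le1/2$. Therefore
\be
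W\le\frac{\sqrt{1.28}}2\left[1+\frac{|L_j|_1}{|L_0|_1}\right],
\ee
and (\ref{Wbound}) follows from (\ref{L0}) and (\ref{Lj}).

The bound on $\rho=\sqrt\zeta\,|L|/8$ follows from the same two equations and from (\ref{pos}), which implies $|L|\le|L|_0/\sqrt{0.96}$.

Finally, $2R=\rho/W$ does not depend on the functional, so we may evaluate it with $L_0$. For this choice $\rho^2\ge\zeta(z_1-1)/2.56$ and $W^2\le0.32$, which gives the bound on $R$. This proves {\bf D}.

\section{Summary and Outlook}
The LHT pattern in the $K\to\pi\nu\bar\nu$ plane can now be stated without reference to a scan.

{\bf 1.} Every mirror mixing matrix obeys the sum rule (\ref{sumrule}) and the two-branch inequality (\ref{branches}).

{\bf 2.} Left-handed currents and $\varepsilon_K$ alone do not enforce the branches. The decay amplitude can have any phase while $S_K$ vanishes exactly.

{\bf 3.} At leading order, the additional width is $W\sqrt{|S_dS_s|}$. The scans found large effects in $B_s$ mixing and in $K\to\pi\nu\bar\nu$ unlikely to occur together \cite{Buras}. An effect off the branches, beyond what $\varepsilon_K$ permits, in fact {\it requires} new physics in $B$ mixing.

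{\bf 4.} Sections 3.2 and 3.3 use only that $J$ is real. They apply, with the appropriate $\rho$ and $W$, to the amplitudes for $K\to\mu^+\mu^-$ and $K_L\to\pi^0\ell^+\ell^-$. After a permutation of flavours they apply to rare $B$ decays as well.

Two scenarios illustrate these results. The numbers are evaluated by hand from the formulae above, ignoring T-even shifts and parametric errors. We take $f=3\tev$, mirror quarks between $4$ and $8\tev$ and mirror leptons below $8\tev$. Then $c_0\ge0.8$, $W\le0.93$ and $\rho^2\le0.034$. The SM values are $Br(\kpn)=8.65\cdot10^{-11}$ and $Br(\klpn)=3.05\cdot10^{-11}$ \cite{BBLS}.

{\bf Scenario 1.} Suppose that meson mixing stays SM-like, with
\be
|S_d|\le4.5\cdot10^{-5},\quad|S_s|\le5\cdot10^{-4},\quad|S_K|\le4.5\cdot10^{-5},\quad|\im S_K|\le6\cdot10^{-8}.
\ee
The first two inputs are about $26\%$ and $12\%$ of the SM amplitudes, comparable to the limits from global fits \cite{Charles}. The last two allow the whole of $\Delta M_K$ and about $20\%$ of $\varepsilon_K$.

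Eqs.~(\ref{Delta2}) and (\ref{branches}) give ${\cal D}\le0.30$ for every $V$, and ${\cal D}\le0.17$ for spectra with $W\le1/2$. At the upper end of the NA62 range $Br(\kpn)=(9.6^{+1.9}_{-1.8})\cdot10^{-11}$ \cite{NA62}, the first bound implies
\be
Br(\klpn)\le3.0\cdot10^{-10}.
\ee
The Grossman-Nir bound there is $4.9\cdot10^{-10}$, while branches of zero width would give $1.5\cdot10^{-10}$.

A tenfold enhancement of $\klpn$ with an SM value of $\kpn$, the possibility studied in \cite{BBLS}, corresponds to ${\cal D}=0.68$. It would exclude this range of LHT masses for all mixing matrices. It would also lie outside the pattern found for the SF models \cite{SF}, whereas no analogous correlation restricts the RSc model \cite{RSc}.

{\bf Scenario 2.} Suppose instead that a smaller but non-zero ${\cal D}$ is measured. Let $h_q$ be the modulus of $S_q$ relative to the SM amplitude. When $\sigma\ll R^2$ and the $\varepsilon_K$ term is negligible, (\ref{branches}) requires
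\be
\sqrt{h_dh_s}\ \ge\ \frac{\lambda^5\,{\cal D}}{W\,S_0(x_t)\,|V_{td}V_{ts}|}\approx0.7\,\frac{\cal D}{W}.
\ee
For ${\cal D}=0.1$ and $W=1/2$ this is $0.14$. The kaon signal would thus have to be accompanied by an effect in $B$ mixing that LHCb and Belle II can look for.

We close with the limits of this work. The RSc and SF patterns were quoted and not rederived. The uniform bound (\ref{Wbound}) is not optimal: the exact values given in Section 4.1 are about half as large, and we have not determined the supremum of $W$ at finite masses. Constraints from $D$ mixing, $K_L\to\mu^+\mu^-$ and $\varepsilon'/\varepsilon$ were not used, and they can only reduce the allowed region.

\end{document}
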